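\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\spc}{\operatorname{sp}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ov}{\overline}

\title{Fusion coefficients of type $B_n^{(1)}$ at odd level\\ and oscillating domino tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

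\begin{document}
\maketitle

\begin{abstract}
The fusion coefficients of an affine Lie algebra are nonnegative integers, but the Kac--Walton formula computes them as alternating sums. Finding a set of combinatorial objects that they count is a long-standing problem. We solve it for the tensor (non-spin) representations of $\mathfrak{so}_{2n+1}$, at every rank and every odd level. The objects are oscillating domino tableaux with exactly $2n$ rows, selected by a bracketing rule on the top row of their growth diagrams. We first prove that the condition on the number of rows is preserved by the isomorphisms of symplectic crystals. We deduce a generating function for the tableaux whose top row lies in a Demazure crystal. Finally, a sign-reversing involution and a constant term evaluation identify the number of our tableaux with the Kac--Walton sum.
\end{abstract}

\section{Introduction}

In this paper, we give a Littlewood--Richardson rule for the fusion product of tensor representations of $\mathfrak{so}_{2n+1}$ at odd level. Although the problem is orthogonal, the rule is stated in terms of crystals of the symplectic group $Sp_{4n}$. We begin with the fusion coefficients and what is known about them, and then define the tableaux.

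Throughout, $n\geq2$ and $k\geq1$ are integers, and
\[
m=2n,\qquad M=n+k .
\]
The irreducible representations of $SO_{2n+1}$ are indexed by the partitions $\lambda=(\lambda_1,\dots,\lambda_n)$ with at most $n$ nonzero parts. For a vector $x=(x_1,\dots,x_n)$ and variables $t=(t_1,\dots,t_n)$, write
\[
A_x(t)=\det\big(t_j^{x_i}-t_j^{-x_i}\big)_{1\leq i,j\leq n}.
\]
The character indexed by $\lambda$ is $\chi_\lambda=A_{\lambda+\rho}/A_\rho$, where $\rho=(n-\frac12,\dots,\frac32,\frac12)$.

A \emph{tensor weight of level $2k+1$} is such a partition with $\lambda_1+\lambda_2\leq2k+1$. It indexes an integrable highest weight module of type $B_n^{(1)}$. The \emph{fusion coefficient} $N_{\lambda\mu}^\nu$ is the multiplicity of $\nu$ in the fusion product of $\lambda$ and $\mu$, or equivalently the dimension of a space of conformal blocks on the projective line with three marked points. It is given by the formula of Kac~\cite[Exercise~13.35]{Kac90} and Walton~\cite{Wal90}; see also Teleman~\cite{Tel95}. In our case, this formula reads
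\begin{equation}\label{eq:KW}
N_{\lambda\mu}^{\nu}=\sum_{\substack{\eta\in\Z^n\\ \eta_1+\dots+\eta_n\text{ even}}}\big[t^{\nu+\rho+2M\eta}\big]\,A_{\lambda+\rho}(t)\,\chi_\mu(t),
\end{equation}
where $[t^x]$ extracts a coefficient.

The symmetry of the affine Dynkin diagram acts on tensor weights by
\[
\sigma\lambda=(2k+1-\lambda_1,\lambda_2,\dots,\lambda_n),
\]
and $N_{\sigma\lambda,\mu}^{\sigma\nu}=N_{\lambda\mu}^\nu=N_{\mu\lambda}^\nu$; see~\cite[Chapter~16]{DMS97}. Exactly one of $\lambda$ and $\sigma\lambda$ is contained in the rectangle $(k^n)$. It is therefore enough to describe $N_{\lambda\mu}^\nu$ and $N_{\lambda\mu}^{\sigma\nu}$ for $\lambda,\mu,\nu\subseteq(k^n)$.

The terms of~\eqref{eq:KW} have both signs. For ordinary tensor products, Littelmann's path model~\cite{Lit94} removes the signs in all types. The corresponding problem for fusion products was studied by Kirillov, Mathieu, S\'en\'echal and Walton~\cite{KMSW93}, who pointed out that the bases adapted to tensor products are not adapted to the level. In type $A$, B\'egin, Mathieu and Walton~\cite{BMW92} solved it for $\mathfrak{sl}_3$, and Tudose~\cite{Tud00} when one partition has at most two columns. The general case of type $A$ follows from the relation with the quantum cohomology of Grassmannians, the theorem of Buch, Kresch and Tamvakis~\cite{BKT03}, and the puzzle rule of Buch, Kresch, Purbhoo and Tamvakis~\cite{BKPT16}. For a recent application to cylindric Schur functions, see Dobner~\cite{Dob26}.

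In type $B$, level-restricted paths in finite affine crystals give a rule for special weights, such as partitions with one row; see~\cite{HKOTY99}. B\'egin, Cummins and Mathieu~\cite{BCM00} studied generating functions in low rank, and Urichuk and Walton~\cite{UW16} treated fusion with the adjoint representation. We know of no published rule without signs that applies to three arbitrary tensor weights when both the rank and the level are unbounded.

We now define our objects. A \emph{shape} is a partition with at most $m$ nonzero parts, regarded as a vector in $\Z^m$. It is \emph{full} if it has exactly $m$ nonzero parts. For $v\in\Z^m$, let $\dom(v)$ be the shape obtained by sorting the absolute values of the entries of $v$. We use the alphabet
\[
1<2<\dots<m<\ov m<\dots<\ov2<\ov1,
\]
and identify the letters $i$ and $\ov i$ with the unit vectors $\epsilon_i$ and $-\epsilon_i$.

\begin{definition}\label{def:tableau}
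A \emph{full oscillating domino tableau}, or simply a \emph{full tableau}, is a sequence $(a_0,\dots,a_N)$ of full shapes in which each step adds or removes a domino. Let $c_j$ be the unique shape strictly between $a_{j-1}$ and $a_j$. Put $g(j,j)=a_j$, $g(j-1,j)=c_j$, and
\[
g(i,j)=\dom\big(g(i,j-1)+g(i+1,j)-g(i+1,j-1)\big)\qquad\text{for }j\geq i+2.
\]
The \emph{word} of the tableau is $w_1\cdots w_N$, where $w_j=g(0,j)-g(0,j-1)$.
\end{definition}

We will see in Lemma~\ref{lem:local} that each $w_j$ is a letter.

\begin{definition}\label{def:bracket}
Let $w$ be a word. For $i<m$, mark the letters $i$ and $\ov{i+1}$ by ``('', and the letters $i+1$ and $\ov i$ by ``)''. For $i=m$, mark $m$ by ``('' and $\ov m$ by ``)''. Match the brackets in the usual way.
\begin{enumerate}
\item The operator $e_i$ replaces the letter at the last unmatched ``)'' by its predecessor in the alphabet.
\item The operator $f_i$ replaces the letter at the first unmatched ``('' by its successor.
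\end{enumerate}
If there is no such bracket, the operator is undefined. The \emph{normal form} of $w$ is obtained by applying $e_{n+1},\dots,e_m$ for as long as possible. It does not depend on the order in which they are applied.
\end{definition}

The \emph{beads} of a shape $a$ are the $m$ distinct positive integers $a_i+m+1-i$. For two partitions $\alpha$ and $\beta$ with at most $n$ parts, let $\alpha\star\beta$ be the full shape with beads
\[
2(\alpha_i+n+1-i)\quad\text{and}\quad 2(\beta_i+n+1-i)+1,\qquad 1\leq i\leq n.
\]
For example, $\emptyset\star\emptyset=(1^m)$. For $\lambda\subseteq(k^n)$, let $\hat\lambda=(k-\lambda_n,\dots,k-\lambda_1)$ be its complement. For a sequence $\kappa$ of $m$ nonnegative integers, let $Y(\kappa)$ be the word $1^{\kappa_1}2^{\kappa_2}\cdots m^{\kappa_m}$.

\begin{definition}\label{def:T}
Let $\lambda,\mu,\nu\subseteq(k^n)$ and $r\geq0$. We denote by $\cT_r(\lambda,\mu,\nu)$ the set of full tableaux from $(1^m)$ to $\hat\lambda\star\hat\nu$ with the following two properties.
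\begin{enumerate}
\item The normal form of the word is $Y(\gamma,\hat\mu)\,v$, where $\gamma=(k^{n-j},(k-1)^j)$ for some $0\leq j\leq n$, and $v$ is a weakly decreasing word of length $r$ without barred letters.
\item Each of the last $r$ steps removes a domino.
\end{enumerate}
\end{definition}

These tableaux have at most $2nk$ steps before the last $r$, so $\cT_r(\lambda,\mu,\nu)$ is empty for $r>2nk$.

\begin{theorem}\label{thm:main}
For all $\lambda,\mu,\nu\subseteq(k^n)$, the fusion coefficients of type $B_n^{(1)}$ at level $2k+1$ are given by
\[
N_{\lambda\mu}^{\nu}=\sum_{r\text{ even}}|\cT_r(\lambda,\mu,\nu)|,
\qquad
N_{\lambda\mu}^{\sigma\nu}=\sum_{r\text{ odd}}|\cT_r(\lambda,\mu,\nu)|.
\]
\end{theorem}

\begin{example}
Let $n=2$, $k=1$, $\lambda=\nu=(1,1)$ and $\mu=(1,0)$. Then $\hat\mu=(1,0)$ and $\hat\lambda\star\hat\nu=1111$. There are two tableaux, whose arrays $g$ are
\[
\begin{matrix}
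\mathbf{1111}&2111&2110\\
&\mathbf{2211}&2111\\
&&\mathbf{1111}
\end{matrix}
\qquad\qquad
\begin{matrix}
\mathbf{1111}&2111&2211&2210&2200\\
&\mathbf{2211}&2221&2220&2210\\
&&\mathbf{2222}&2221&2211\\
&&&\mathbf{2211}&2111\\
&&&&\mathbf{1111}
\end{matrix}
\]
The first has word $1\ov4$ and normal form $13$, so it lies in $\cT_0$, with $\gamma=(1,0)$. The second has word $12\ov4\,\ov3$ and normal form $1234$, so it lies in $\cT_1$, with $\gamma=(1,1)$ and $v=4$. Thus $(1,1)$ and $\sigma(1,1)=(2,1)$ each occur once in the fusion product of the adjoint and vector representations of $\mathfrak{so}_5$ at level $3$.
\end{example}

\begin{remark}
Membership in $\cT_r(\lambda,\mu,\nu)$ can be tested in time polynomial in $n$ and $k$. Hence these fusion coefficients belong to the class $\#\mathsf P$, for input in unary. Theorem~\ref{thm:main} does not settle the problem for all orthogonal algebras: we do not treat even levels, spin weights, or type $D$.
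\end{remark}

\begin{remark}
The use of domino tableaux for Littlewood--Richardson coefficients is due to Carr\'e and Leclerc~\cite{CL95}. Their relation with tableaux fixed by the Sch\"utzenberger involution, which underlies the symmetric growth diagrams below, was developed by Berenstein and Kirillov~\cite{BK00} and van Leeuwen~\cite{vL00}. The local rule in Definition~\ref{def:tableau} is van Leeuwen's~\cite{vL98}. The sum over $\gamma$ is suggested by the correspondence of Rittenberg and Scheunert~\cite{RS82} between tensor representations of $\mathfrak{so}_{2n+1}$ and representations of $\mathfrak{osp}_{1|2n}\supset\mathfrak{sp}_{2n}$, although our proof does not use superalgebras.
\end{remark}

There are two further sections. Section~\ref{sec:growth} computes the generating function of the full tableaux whose word lies in a Demazure crystal. Section~\ref{sec:fusion} applies this result to the sets $\cT_r(\lambda,\mu,\nu)$ and proves Theorem~\ref{thm:main}.

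\section{Crystal graphs and full tableaux}\label{sec:growth}

In this section, we show that isomorphisms of crystals induce bijections between full tableaux. We then count the full tableaux with word in a given crystal, and finally those with word in a Demazure crystal.

\subsection{Symmetric growth diagrams}

With the operators of Definition~\ref{def:bracket}, the words of length $N$ form the crystal of the $N$th tensor power of the vector representation of $Sp_{2m}$~\cite{KN94}. Each connected component contains a unique \emph{highest} word, on which no $e_i$ is defined. Two components are isomorphic if and only if their highest words have the same weight, and then the isomorphism is unique. If two words lie in the same component, so do their factors in any given interval of positions. An \emph{ascent} of $w$ is a position $j$ with $w_j<w_{j+1}$. All words in a component have the same ascents.

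For $a\in\Z^m$, put $\langle a,i\rangle=a_i-a_{i+1}$ for $i<m$ and $\langle a,m\rangle=a_m$. Let $d_i(w)$ be the number of unmatched right brackets of $w$ for the index $i$. The path that starts at a shape $a$ and has steps $w_1,w_2,\dots$ consists of shapes if and only if $d_i(w)\leq\langle a,i\rangle$ for all $i$.

We write $B(w)$ for the component of $w$. We need Lecouvey's presentation of the symplectic plactic monoid.

\begin{theorem}[{\cite[Section~3]{Lec02}}]\label{thm:plactic}
Every isomorphism between components is a composite of the following isomorphisms and their inverses, applied to factors of words:
\[
B(112)\cong B(121),\qquad B(12\cdots p\,\ov p)\cong B(12\cdots(p-1))\quad(1\leq p\leq m).
\]
The first isomorphism includes the correspondences
\begin{align}
z\,x\,y&\longleftrightarrow x\,z\,y &&\text{for }x<y\leq z,\ z\neq\ov x,\label{eq:R1}\\
\ov x\,x\,y&\longleftrightarrow (x+1)\,\ov{(x+1)}\,y &&\text{for }1\leq x<m,\ x+1\leq y\leq\ov{x+1}.\label{eq:R2}
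\end{align}
\end{theorem}

Two shapes are \emph{adjacent} if their difference is a letter. The next two lemmas are special cases of results of~\cite{vL98}, and we include their short proofs. Let $W$ be the group of signed permutations of $\Z^m$.

\begin{lemma}\label{lem:local}
Let $a$ and $b$ be shapes. The map $c\mapsto\dom(a+b-c)$ is an involution on the set of shapes adjacent to both $a$ and $b$.
\end{lemma}

\begin{proof}
The vector $v=a+b-c$ differs from each of $a$ and $b$ by a letter. If $\langle v,i\rangle<0$, this forces $\langle a,i\rangle=\langle b,i\rangle=0$, so the $i$th simple reflection fixes $a$ and $b$. Iterating, we find $\tau\in W$ that fixes $a$ and $b$ and satisfies $\dom(v)=\tau v=a+b-\tau c$. This shape is adjacent to $a$ and $b$, and its image is $\dom(\tau c)=c$.
\end{proof}

A \emph{growth diagram} is a rectangular array of shapes $g(i,j)$, with adjacent shapes in neighbouring positions, such that
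\[
g(i+1,j)=\dom\big(g(i,j)+g(i+1,j+1)-g(i,j+1)\big).
\]
By Lemma~\ref{lem:local}, transposing a growth diagram or rotating it by $180^\circ$ gives a growth diagram. Moreover, a sequence of adjacent shapes along a monotone lattice path from the top-left to the bottom-right corner extends to a unique growth diagram. The \emph{word} of a row or a column is its sequence of differences.

\begin{lemma}\label{lem:row}
Let $(p_0,\dots,p_N)$ and $(q_0,\dots,q_N)$ be consecutive rows of a growth diagram. Start with the word $w$ of the first row and the letter $v=q_N-p_N$. As long as there is an index $i$ with
\[
\langle v,i\rangle=-1\quad\text{and}\quad d_i(w)=\langle p_0,i\rangle,
\]
replace $(v,w)$ by $(e_iv,f_iw)$. At the end, $v=q_0-p_0$ and $w$ is the word of the second row.
\end{lemma}

\begin{proof}
Put $v_j=q_j-p_j$. Since $q_j=\dom(p_j+v_{j+1})$, we obtain $v_j$ from $v_{j+1}$ by replacing $v$ by $e_iv$ as long as $\langle v,i\rangle=-1$ and $\langle p_j,i\rangle=0$. Note that a letter $v$ has at most one index $i$ with $\langle v,i\rangle=-1$.

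While passing from $v_{j+1}$ to $v_j$, consider the path
\[
(p_0,\dots,p_j,\ q_{j+1}-v,\dots,q_N-v).
\]
At the beginning, it is the first row. Once $v=v_j$, we can decrease $j$ without changing the path. Suppose that $\langle v,i\rangle=-1$. Then $\langle\cdot,i\rangle$ is nonnegative on the path up to position $j$, and positive afterwards. If $\langle p_j,i\rangle=0$, its minimum is $0$ and is attained for the last time at position $j$. Thus the word $w$ of the path satisfies $d_i(w)=\langle p_0,i\rangle$, and $f_i$ changes its $(j+1)$th letter. This has the same effect on the path as replacing $v$ by $e_iv$. When $v=v_0$, the path is the second row translated by $-v$. The function $\langle\cdot,i\rangle$ is then positive on the whole path, so the procedure stops.
\end{proof}

In particular, the words of all rows lie in the same component, and a letter can only increase from one row to the next. The \emph{word} of a diagram is the word of its top row.

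\begin{lemma}\label{lem:transport}
Let $\phi\colon C\to C'$ be an isomorphism of components. Applying $\phi$ to the words of the top row and of the last column gives a bijection, preserving the corners, from symmetric growth diagrams with word in $C$ to those with word in $C'$.

If $\phi$ applies an isomorphism $\psi$ to the factor in positions $p+1,\dots,q$, then this bijection preserves $g(j,j)$ for $j\leq p$ and for $j\geq q$, up to renumbering, and applies the bijection for $\psi$ to the block $p\leq i,j\leq q$.
\end{lemma}

\begin{proof}
The procedure in Lemma~\ref{lem:row} commutes with $\phi$. Hence applying $\phi$ to every row gives a growth diagram with the same first and last columns. Now apply $\phi$ to every column of this diagram. The result has the same top row and last column as its transpose, so it is symmetric. The inverse is obtained from $\phi^{-1}$. In the second statement, the first operation only changes the columns strictly between $p$ and $q$, and the second only changes the rows strictly between them.
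\end{proof}

A square growth diagram is determined by the shapes $a_j=g(j,j)$ and $c_j=g(j-1,j)$. It is symmetric if and only if $c_j=\dom(a_{j-1}+a_j-c_j)$ for all $j$. Write $a=a_{j-1}$, $v=c_j-a$ and $v'=a_j-c_j$. The condition is $\dom(a+v')=a+v$. As $a+v+v'$ is a shape, the solutions $(v,v')$ are the following.
\begin{itemize}
\item An \emph{addition} of a domino: $(i,i)$, or $(i,i+1)$ where rows $i$ and $i+1$ of $a$ are equal.
\item A \emph{removal} of a domino: $(\ov i,\ov i)$, or $(\ov{i+1},\ov i)$ where rows $i$ and $i+1$ of $a$ are equal.
\item A \emph{pause}: $(i,\ov i)$, where $i$ is the first empty row of $a$.
\end{itemize}
A pause cannot occur at a full shape. Therefore, full tableaux are the same as symmetric growth diagrams whose diagonal shapes are all full. We call such diagrams \emph{full}.

An addition or a removal moves one bead between two positions $h-1$ and $h+1$. We call $h$ the \emph{height} of the step. A shape is full if and only if it has no bead at $1$.

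\begin{lemma}\label{lem:ascent}
Consider two consecutive steps of a symmetric growth diagram, and the two corresponding letters of its word.
\begin{enumerate}
\item Two additions give an ascent if and only if the second has smaller height.
\item Two removals give an ascent if and only if the second has greater height.
\item An addition followed by a removal gives an ascent.
\item A removal followed by an addition or a pause does not give an ascent.
\end{enumerate}
\end{lemma}

\begin{proof}
All rows have the same ascents, and row $j$ contains the consecutive shapes $c_j,a_j,c_{j+1}$. We therefore compare the letter $v'$ of the first step with the letter $v$ of the second. This proves (3) and (4).

For (1), suppose that the steps move beads from $p$ to $p+2$ and from $q$ to $q+2$. Let $S$ be the set of beads between the two steps. The two letters are
\[
|\{x\in S:x\geq p\}|\quad\text{and}\quad 1+|\{x\in S:x\geq q+2\}|.
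\]
Since $p\notin S$ and $q,p+2\in S$, the first is smaller than the second if and only if $q<p$. Rotating the diagram gives (2).
\end{proof}

The following proposition is the main combinatorial step.

\begin{proposition}\label{prop:full}
The bijections of Lemma~\ref{lem:transport} preserve fullness.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:plactic} and the second part of Lemma~\ref{lem:transport}, it suffices to treat the isomorphisms listed in Theorem~\ref{thm:plactic} and their inverses, for diagrams whose first and last diagonal shapes are full. Suppose that such a diagram is not full. Then one step, denoted by $\downarrow$, moves a bead from $3$ to $1$, and a later step, denoted by $\uparrow$, moves a bead from $1$ to $3$. We have to show that the image is not full.

Somewhere between these two steps, a removal is immediately followed by an addition or a pause. By Lemma~\ref{lem:ascent}(4), the word is not strictly increasing. This excludes $B(12\cdots p\,\ov p)$ and $B(12\cdots(p-1))$.

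It remains to consider $B(112)$ and $B(121)$. Their words have exactly one ascent. There is a third step $\zeta$ besides $\downarrow$ and $\uparrow$. If $\zeta$ is a pause, then $a_0=a_3$. Three domino steps cannot preserve the size of a shape, so the image also contains a pause and is not full.

Rotating a diagram reverses its words and interchanges barred and unbarred letters. This operation interchanges $e_i$ and $f_i$, so it commutes with the bijections of Lemma~\ref{lem:transport}. We may therefore assume that $\zeta$ is an addition. Its height is at least $3$, so the order $\downarrow\uparrow\zeta$ gives no ascent. In each of the two other orders, $\downarrow\zeta\uparrow$ and $\zeta\downarrow\uparrow$, the step $\zeta$ involves neither position $1$ nor position $3$. Hence, if one of them is possible from $a=a_0$, so is the other. We claim that these two diagrams, neither of which is full, correspond to each other.

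Let $\zeta$ add a cell in row $x$ and then a cell in row $x'\in\{x,x+1\}$. Put $b=a+\epsilon_x$ and $b'=b+\epsilon_{x'}$. In both orders, $g(0,2)=b-\epsilon_m$, $g(2,3)=b'-\epsilon_m$ and $g(3,3)=b'$. We distinguish three cases.
\begin{enumerate}
\item[(a)] There is no bead at $2$. Then the last part of $a$ is $2$, and $x'<m$. In both orders $g(0,3)=b$. The shape $g(1,3)$ is $b-\epsilon_m$ in the first order and $b'$ in the second.
\item[(b)] There is a bead at $2$, and $\zeta$ does not move it. Then $a$ ends in $(1,1)$, and $x'\leq m-2$. Let $p$ and $p'$ be the first rows of length $1$ in $b$ and $b'$. We have $x<p<m$. Either $x'<p=p'$, or $x'=p$ and $p'=p+1$. In both orders $g(0,3)=b-\epsilon_m+\epsilon_p$. The shape $g(1,3)$ is $b-\epsilon_m$ in the first order and $b'-\epsilon_m+\epsilon_{p'}$ in the second.
\item[(c)] The step $\zeta$ moves a bead from $2$ to $4$. Then $a$ ends in $(1,1)$, its other parts are at least $2$, and only the last two parts change. These parts are $(2,1)$ for $g(0,3)$ in both orders. For $g(1,3)$, they are $(1,1)$ in the first order and $(2,2)$ in the second.
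\end{enumerate}
The resulting words are as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|cc|cc}
&\multicolumn{2}{c|}{\text{top row}}&\multicolumn{2}{c}{\text{last column}}\\
&\downarrow\zeta\uparrow&\zeta\downarrow\uparrow&\downarrow\zeta\uparrow&\zeta\downarrow\uparrow\\ \hline
\text{(a)}&\ov m\,x\,m&x\,\ov m\,m&\ov m\,x'\,m&x'\,\ov m\,m\\
\text{(b)},\ x'<p&\ov m\,x\,p&x\,\ov m\,p&\ov p\,x'\,m&x'\,\ov p\,m\\
\text{(b)},\ x'=p&\ov m\,x\,p&x\,\ov m\,p&\ov p\,p\,m&(p+1)\,\ov{(p+1)}\,m\\
\text{(c)}&\ov m\,(m-1)\,m&(m-1)\,\ov m\,m&\ov{(m-1)}\,(m-1)\,m&m\,\ov m\,m
\end{array}
\]
Each pair is an instance of \eqref{eq:R1} or \eqref{eq:R2}. This proves the claim.
\end{proof}

\subsection{Generating functions for Demazure crystals}

Let $u=(y,z)$, where $y=(u_1,\dots,u_n)$ and $z=(u_{n+1},\dots,u_m)$. The \emph{character} $\ch D$ of a finite set of words is its weight generating function in $u$. Let $\delta=(n,\dots,2,1)$, and let $\spc_\alpha=A_{\alpha+\delta}/A_\delta$ be the irreducible character of $Sp_{2n}$ indexed by $\alpha$. We denote by $R'$ the ring with basis $\spc_\alpha(y)\spc_\beta(z)$. It is an integral domain and contains $R=\Z[u^{\pm1}]^W$.

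The steps of a full tableau preserve the parities of the beads. A full tableau that starts at $\alpha\star\beta$ therefore ends at some $\alpha'\star\beta'$. We define its \emph{value} to be $\spc_{\alpha'}(y)\spc_{\beta'}(z)$.

\begin{proposition}\label{prop:pieri}
Let $C$ be a finite union of components. The sum of the values of the full tableaux starting at $\alpha\star\beta$ with word in $C$ is $\ch C\cdot\spc_\alpha(y)\spc_\beta(z)$.
\end{proposition}

\begin{proof}
These sums define a linear operator $T_C$ on $R'$. By Proposition~\ref{prop:full}, it depends only on $\ch C$. If we cut a tableau into two parts, the word of each part lies in the same component as the corresponding factor of the whole word. Hence $T_{CC'}=T_{C'}T_C$, where $CC'$ is the set of concatenations. Thus $\ch C\mapsto T_C$ defines a ring homomorphism on $R$.

The ring $R$ is generated by the characters of the sets of strictly increasing words of fixed length, which are the coefficients of $\prod_i(1+su_i)(1+s/u_i)$. By Lemma~\ref{lem:ascent}, a full tableau with such a word first raises some beads, from top to bottom, and then lowers some beads, from bottom to top. This amounts to adding a vertical strip to each of $\alpha$ and $\beta$, within $n$ rows, and then removing a vertical strip from each. By the Pieri rule for alternants, this is the effect of multiplying $A_{\alpha+\delta}(y)A_{\beta+\delta}(z)$ by $\prod_i(1+su_i)(1+s/u_i)$. Here we use that $A_x=0$ when $x_n=0$.
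\end{proof}

For a set of words $D$, let $F_iD$ be its closure under $f_i$. A \emph{Demazure crystal} is a set $F_{i_1}\cdots F_{i_l}\{w\}$, where $w$ is a highest word. A \emph{Demazure set} is a finite union of Demazure crystals lying in distinct components. We use the following facts.
\begin{enumerate}
\item[(D1)] A Demazure set $D$ is closed under the operators $e_i$, and $\ch F_iD=\pi_i\ch D$, where $\pi_i$ is the Demazure operator. The characters of the Demazure crystals, taken up to isomorphisms of components, form a basis of $\Z[u^{\pm1}]$. See Kashiwara~\cite{Kas93}.
\item[(D2)] If $w$ is a highest word and $D$ is a Demazure crystal, then $wD$ is a Demazure set. See Joseph~\cite{Jos03}, and Lakshmibai, Littelmann and Magyar~\cite{LLM02}.
\item[(D3)] If $D$ is closed under $e_i$, and $C$ is closed under $e_i$ and $f_i$, then $F_i(DC)=(F_iD)C$. This follows directly from the bracketing rule.
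\end{enumerate}

Write $\Delta_x(t)=\det(t_j^{x_i})$, and let $s_\alpha=\Delta_{\alpha+\delta}/\Delta_\delta$ be the Schur polynomial, where $\alpha$ may have negative entries. We define $s_\kappa(u)$ in $m$ variables in the same way. The Demazure operator for the longest element of $S_m$ is the linear map $\pi\colon u^\kappa\mapsto s_\kappa(u)$. On Laurent polynomials that are symmetric in $y$ and in $z$, define the linear map
\[
\Pi\colon s_\alpha(y)s_\beta(z)\longmapsto\frac{A_{\alpha+\delta}(y)A_{\beta+\delta}(z)}{A_\delta(y)A_\delta(z)}\in R'.
\]
This is the Weyl symmetrisation for $Sp_{2n}\times Sp_{2n}$, so it is $R$-linear. Finally, let $\cN(D)$ be the sum of the values of the full tableaux starting at $(1^m)$ with word in $D$.

\begin{theorem}\label{thm:demazure}
For every Demazure set $D$, we have $\cN(D)=\Pi(\pi\ch D)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:full} and (D1), there is a linear map $\cL\colon\Z[u^{\pm1}]\to R'$ such that $\cL(\ch D)=\cN(D)$ for all Demazure sets $D$.

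\emph{The map $\cL$ is $R$-linear.} For a component $C$, the set $DC$ is a Demazure set by (D2) and (D3). Cutting the tableaux into two parts and applying Proposition~\ref{prop:pieri}, we obtain $\cN(DC)=\ch C\cdot\cN(D)$.

\emph{We have $\cL=\cL\circ\pi$.} Let $i<m$. The word $w$ of a tableau starting at $(1^m)$ satisfies $d_i(w)=0$. Hence it lies in $F_iD$ if and only if it lies in $D$, and so $\cL\circ\pi_i=\cL$.

\emph{The maps $\cL$ and $\Pi$ agree on the nonnegative powers of $U=u_1\cdots u_m$.} Consider a full tableau starting at $(1^m)$ whose word is the highest word $(12\cdots m)^j$. All shapes in the top row are full, and hence so are those in the first column. As $d_m$ vanishes on words without barred letters, the procedure of Lemma~\ref{lem:row} never applies $f_m$. Thus no row contains a barred letter, and all steps are additions. By Lemma~\ref{lem:ascent}, each group of $m$ steps raises every bead once, from top to bottom. Conversely, for this tableau the size increases by $2jm$ between the two corners, so its word has no barred letters. By Lemma~\ref{lem:ascent}, the word is $(12\cdots m)^j$. The value of the tableau is $\spc_{(j^n)}(y)\spc_{(j^n)}(z)=\Pi(U^j)$.

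It follows that $\cL$ and $\Pi$ agree on $R[U]$. The stabiliser of $U$ in $W$ is $S_m$. By Galois theory, for each $f\in\Z[u^{\pm1}]^{S_m}$ there is a nonzero $h\in R$ with $hf\in R[U]$. Then $h\,\cL(f)=h\,\Pi(f)$, and $\cL(f)=\Pi(f)$ because $R'$ is a domain.
\end{proof}

\section{The fusion rule at odd level}\label{sec:fusion}

In this section, we fix $\lambda,\mu,\nu\subseteq(k^n)$ and consider the polynomial
\[
P(s)=\sum_{r\geq0}|\cT_r(\lambda,\mu,\nu)|\,s^r .
\]
We first express $P(s)$ as a coefficient in a product of determinants. We then evaluate it at $s=1$ and $s=-1$.

\subsection{A determinant formula}

Let $E_r$ be the set of words satisfying condition (1) of Definition~\ref{def:T}. Let $\pi'$ be the Demazure operator for the longest element of the parabolic subgroup with indices $n+1,\dots,m$. It is linear over $\Z[y^{\pm1}]$ and maps $z^\alpha$ to $A_{\alpha+\delta}(z)/A_\delta(z)$. For any list of variables $t$, put
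\[
H(t)=\prod_i(1-st_i)^{-1},\qquad S(t)=\prod_i(1+t_i).
\]

\begin{lemma}\label{lem:Er}
We have $\sum_{r\geq0}s^r\cN(E_r)=\Pi(\Phi)$, where
\[
\Phi=\pi\Big((y_1\cdots y_n)^k\,S(y^{-1})\,H(y)\;\pi'\big(z^{\hat\mu}H(z)\big)\Big).
\]
\end{lemma}

\begin{proof}
Let $V_r$ be the set of weakly decreasing words of length $r$ without barred letters. It is a Demazure crystal, it is closed under $e_i$ and $f_i$ for $i<m$, and $\sum_rs^r\ch V_r=H(u)$.

Fix $\gamma$, and put $\kappa=(\gamma,\hat\mu)$ and $w=Y(\kappa)$. We first construct sets $D$ and $D'=D\setminus\{w\}$ such that $DV_r$ and $D'V_r$ are Demazure sets, and every word of $D'$ has more letters in $\{1,\dots,n\}$ than $w$. If $\kappa$ is a partition, we take $D=\{w\}$ and apply (D2).

Otherwise, $\gamma$ has $j\geq1$ parts equal to $k-1$, and $\hat\mu$ has $l\geq1$ parts equal to $k$. Every weakly decreasing subword of $w$ is constant. By Greene's theorem~\cite{Gre74}, the highest weight of $B(w)$ is therefore the decreasing rearrangement of $\kappa$. Let $D$ be the closure of its highest word under the $f_i$ with $n-j<i<n+l$. This is a minuscule crystal of type $A$. Its weights are obtained by permuting the $j+l$ entries of $\kappa$ in positions $n-j+1,\dots,n+l$, and its lowest element is $w$. The only arrow of $D$ ending at $w$ starts at $e_nw$. Hence $D'$ is the Demazure crystal with extremal element $e_nw$. Both $D$ and $D'$ are obtained from a highest word by operators $F_i$ with $i<m$, so (D2) and (D3) apply.

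Now take the closures of $DV_r$ and $D'V_r$ under $f_{n+1},\dots,f_m$. These are Demazure sets, with characters $\pi'\ch(DV_r)$ and $\pi'\ch(D'V_r)$. These operators do not change the letters $1,\dots,n$, so the difference of the two closures is the set of words with normal form in $wV_r$. By Theorem~\ref{thm:demazure}, its image under $\cN$ is $\Pi\pi\pi'(u^\kappa\ch V_r)$. It remains to sum over $r$ and $\gamma$. Under $\pi$, we may replace $y^\gamma$ by $s_\gamma(y)$, and $\sum_\gamma s_\gamma(y)=(y_1\cdots y_n)^kS(y^{-1})$.
\end{proof}

Next, we account for condition (2) of Definition~\ref{def:T}.

\begin{lemma}\label{lem:involution}
We have
\[
P(s)=\sum_{\alpha,\beta}(-s)^{|\hat\lambda/\alpha|+|\hat\nu/\beta|}\,\big[\spc_\alpha(y)\spc_\beta(z)\big]\,\Pi(\Phi),
\]
where the sum is over the partitions $\alpha$ and $\beta$ such that $\hat\lambda/\alpha$ and $\hat\nu/\beta$ are vertical strips.
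\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Er}, the right-hand side counts full tableaux from $(1^m)$ to $\hat\lambda\star\hat\nu$ that are divided into three consecutive parts as follows. The second part has $r$ steps, and the word of the first two parts together lies in $E_r$. The third part consists of $r'$ additions of decreasing heights. The weight is $s^r(-s)^{r'}$.

Let $\zeta$ be the last step of the second part and $\zeta'$ the first step of the third part, when they exist. We define a sign-reversing involution.
\begin{itemize}
\item If $\zeta'$ exists, and either $r=0$ or $\zeta$ and $\zeta'$ do not give an ascent, transfer $\zeta'$ to the second part.
\item Otherwise, if $\zeta$ exists and is an addition, transfer it to the third part.
\end{itemize}
We check that this is well defined. The normal form of a prefix is the corresponding prefix of the normal form. Hence deleting the last letter maps $E_r$ to $E_{r-1}$. In the other direction, the letter of an addition is unbarred in the top row, since letters can only increase from one row to the next. It remains unbarred in the normal form, which has the same ascents. Thus the first operation produces a word in $E_{r+1}$. By Lemma~\ref{lem:ascent}(1), the second operation produces a valid third part, and the two operations are mutually inverse.

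By Lemma~\ref{lem:ascent}(4), the fixed points are those for which $r'=0$ and either $r=0$ or $\zeta$ is a removal. The second part has no ascents, so Lemma~\ref{lem:ascent}(3) shows that all its steps are then removals. These are the elements of $\cT_r(\lambda,\mu,\nu)$, each with weight $s^r$.
\end{proof}

For $1\leq p\leq M$ and a single variable $t$, define
\[
b_p(t)=(t^p-t^{-p})-s(t^{p-1}-t^{1-p})
\]
and
\[
c_p(t)=\frac{(1+t)\,b_p(t)}{1-s/t}=(1+t)\Big(t^p-t^{-p}\,\frac{1-st}{1-s/t}\Big).
\]
We regard these as power series in $s$. Let $c'_p$ be obtained from $c_p$ by deleting the powers of $t$ greater than $M$. Thus $c'_M=c_M-t^{M+1}$, and $c'_p=c_p$ for $p<M$. Put
\[
(p_i)=\hat\lambda+\delta,\qquad(q_i)=\hat\nu+\delta,\qquad(x_i)=\hat\mu+\delta,\qquad
G(t)=\frac{\det\big(b_{x_i}(t_j)\big)}{A_\delta(t)}.
\]
The polynomial $G$ is a $\Z[s]$-linear combination of characters $\spc_\alpha$ with $\alpha\subseteq\hat\mu$. Hence it is invariant under each inversion $t_j\mapsto t_j^{-1}$, and has degree at most $k$ in each variable.

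\begin{proposition}\label{prop:det}
We have
\[
P(s)=\frac{(-1)^{\binom n2}}{n!}\big[(t_1\cdots t_n)^{M+1}\big]\;
\frac{\det\big(c'_{p_i}(t_j)\big)\det\big(c'_{q_i}(t_j)\big)\,G(t)}{\prod_j(1-st_j)(1+t_j)},
\]
where the denominator is expanded in nonnegative powers of the $t_j$.
\end{proposition}

\begin{proof}
First,
\[
\pi'\big(z^{\hat\mu}H(z)\big)=\frac1{A_\delta(z)}\det\Big(\frac{z_j^{x_i}}{1-sz_j}-\frac{z_j^{-x_i}}{1-s/z_j}\Big)=G(z)H(z)H(z^{-1}).
\]
Since $\pi$ commutes with multiplication by symmetric functions, we obtain
\begin{equation}\label{eq:Phi}
\Phi=H(u)S(u^{-1})\,\pi\big((y_1\cdots y_n)^k\,\widetilde G(z)\big),\qquad
\widetilde G(z)=\frac{G(z)H(z^{-1})}{S(z^{-1})}.
\end{equation}
Here $\widetilde G$ is expanded in decreasing powers of the $z_j$, and the identity is read in each degree in $s$ and in $u$. All exponents in $\widetilde G$ are at most $k$.

Let $\xi$ be a weakly decreasing sequence of $n$ integers with $\xi_1\leq k$, and define $\hat\xi$ as for partitions. Then
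\[
\pi\big((y_1\cdots y_n)^ks_\xi(z)\big)=s_{(k^n,\xi)}(u)=U^ks_{\hat\xi}(u^{-1}).
\]
The coefficient of $s_\alpha(y)s_\beta(z)$ in this polynomial is zero unless $\alpha_1,\beta_1\leq k$. In that case it is the Littlewood--Richardson coefficient $c_{\hat\alpha\hat\beta}^{\hat\xi}$, which is the multiplicity of $s_\xi(t)$ in $(t_1\cdots t_n)^{-k}s_\alpha(t)s_\beta(t)$. We now use the orthogonality of Schur polynomials and the identity
\[
\Delta_\delta(t^{-1})=(-1)^{\binom n2}(t_1\cdots t_n)^{-n-1}\Delta_\delta(t).
\]
They show that, for $\alpha_1,\beta_1\leq k$, the coefficient of $s_\alpha(y)s_\beta(z)$ in $\pi((y_1\cdots y_n)^k\widetilde G(z))$ is
\begin{equation}\label{eq:coef}
\frac{(-1)^{\binom n2}}{n!}\big[(t_1\cdots t_n)^{M+1}\big]\,\Delta_{\alpha+\delta}(t)\,\Delta_{\beta+\delta}(t)\,\widetilde G(t^{-1}).
\end{equation}

For a symmetric Laurent polynomial $f(y)$, the coefficient of $\spc_{\alpha'}$ in its Weyl symmetrisation is $\frac1{n!}\CT f(y)\Delta_\delta(y)A_{\alpha'+\delta}(y^{-1})$, where $\CT$ denotes the constant term. Summing over vertical strips gives
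\[
\sum_{\alpha'}(-s)^{|\hat\lambda/\alpha'|}A_{\alpha'+\delta}(t)=\det\big(b_{p_i}(t_j)\big).
\]
Consequently, when we substitute \eqref{eq:Phi} into Lemma~\ref{lem:involution}, the factor $H(y)S(y^{-1})s_\alpha(y)$ contributes the coefficient of $\Delta_{\alpha+\delta}(t)$ in $\det(c_{p_i}(t_j))$. Multiplying this coefficient by $\Delta_{\alpha+\delta}(t)$ and summing over $\alpha_1\leq k$ gives $\det(c'_{p_i}(t_j))$. The same holds for $\beta$ and $(q_i)$. The result follows from~\eqref{eq:coef}.
\end{proof}

\subsection{Evaluation at $s=\pm1$}

In this subsection, we convert the formula of Proposition~\ref{prop:det} into a sum over roots of unity, one variable at a time. For a half-integer $l$, put $\psi_l(t)=t^l-t^{-l}$. These functions only appear in products or quotients of two, so no choice of square root is involved. For an integer $p$, put $p^*=M+\frac12-p$. For $s=\pm1$, let $Z_s$ be the set of the $2M$ solutions of $t^{2M}=-s$, and define
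\[
\theta_s(t)=-t^{-M}\,\frac{1+t^{-1}}{1-st^{-1}},
\]
so that $\theta_{-1}(t)=-t^{-M}$. On $Z_s$ we have $\theta_s(t^{-1})=\theta_s(t)$.

\begin{lemma}\label{lem:onevar}
Let $1\leq p,q\leq M$, and let $f$ be a Laurent polynomial of degree at most $k$ with $f(t)=f(t^{-1})$. Then
\[
L(s)=[t^{M+1}]\,\frac{c'_p(t)\,c'_q(t)\,f(t)}{(1-st)(1+t)}
\]
is a polynomial in $s$. For $s=\pm1$, we have
\begin{equation}\label{eq:quad}
L(s)=\frac1{4M}\sum_{t\in Z_s}\psi_{p^*}(t)\,\psi_{q^*}(t^{-1})\,f(t)\,\theta_s(t).
\end{equation}
\end{lemma}

\begin{proof}
We may replace $c'_p$ and $c'_q$ by $c_p$ and $c_q$. Indeed, the difference is a combination of terms of the forms
\[
\CT\frac{b_q(t)f(t)}{(1-st)(1-s/t)}\quad\text{and}\quad[t^{-M-1}]\frac{f(t)}{(1-st)(1+t)}.
\]
The first vanishes since $b_q(t^{-1})=-b_q(t)$, and the second since $k<M$.

Both sides of~\eqref{eq:quad} are symmetric in $p$ and $q$, so assume that $p\geq q$. Expand $c_pc_q$ into four terms, using the second expression for $c_p$. The terms with $t^{q-p}$ and $t^{-p-q}$ only produce exponents at most $k+1\leq M$. With $h=(1+t)f$, we are left with
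\begin{equation}\label{eq:L}
L(s)=[t^{M+1}]\;h(t)\Big(\frac{t^{p+q}}{1-st}-\frac{t^{p-q}}{1-s/t}\Big),
\end{equation}
which is a polynomial in $s$.

By the symmetry $t\mapsto t^{-1}$ and the relation $t^{2M}=-s$, the right-hand side of~\eqref{eq:quad} is the mean over $Z_s$ of
\[
\big(t^{p-q}+st^{p+q-1}\big)f(t)\,\theta_s(t).
\]
We distinguish two cases.

If $s=-1$, this function is $(t^{p+q-1}-t^{p-q})t^{-M}f(t)$. Its exponents have absolute value less than $2M$, so its mean is its constant term. This agrees with~\eqref{eq:L}.

If $s=1$, the function is
\[
-\frac{(t^{p-q}+t^{p+q-1})\,t^{-M-1}h(t)}{1-t^{-1}}.
\]
On $Z_1$ we have $(1-t^{-1})^{-1}=\frac12\sum_{i=0}^{2M-1}t^{-i}$. The mean of $t^j/(1-t^{-1})$ is therefore $\frac12$ for $0\leq j<2M$, and $-\frac12$ for $-2M\leq j<0$. In this range, it can be written in either of the forms
\[
\CT\Big(t^j\sum_{i\geq0}t^{-i}\Big)-\frac12
\quad\text{and}\quad
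\frac12-\CT\Big(t^{j+1}\sum_{i\geq0}t^{i}\Big).
\]
All exponents in the numerator lie in this range. We use the first form for the term $t^{p-q}$ and the second for the term $t^{p+q-1}$. The two contributions $\pm\frac12h(1)$ cancel, and we obtain~\eqref{eq:L}.
\end{proof}

We can now prove Theorem~\ref{thm:main}, in the following equivalent form.

\begin{theorem}
For $s=\pm1$, we have $P(s)=N_{\lambda\mu}^\nu+s\,N_{\lambda\mu}^{\sigma\nu}$.
\end{theorem}

\begin{proof}
Write $G$ as a $\Z[s]$-linear combination of products $f_1(t_1)\cdots f_n(t_n)$, with each factor as in Lemma~\ref{lem:onevar}. We apply that lemma to each variable in Proposition~\ref{prop:det}. The sequences $(p_i^*)$, $(q_i^*)$ and $(x_i^*)$ are the reversals of $\lambda+\rho$, $\nu+\rho$ and $\mu+\rho$. Hence
\[
P(s)=\frac{(-1)^{\binom n2}}{n!\,(4M)^n}\sum_{t\in Z_s^n}A_{\lambda+\rho}(t)\,A_{\nu+\rho}(t^{-1})\,G(t)\prod_j\theta_s(t_j).
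\]
A point $t$ only contributes if all $t_j\neq1$ and the numbers $t_j+t_j^{-1}$ are distinct.

For $s=\pm1$, we have $b_x(t)=(1-s/t)(t^x+st^{1-x})$. Thus, for a single variable $t\in Z_s\setminus\{1\}$,
\[
\theta_s(t)\,\frac{b_x(t)}{t-t^{-1}}=-t^{-M}\,\frac{t^x+st^{1-x}}{t-1}=\frac{\psi_{x^*}(t)}{\psi_{1/2}(t)}.
\]
The Weyl denominators satisfy
\[
\frac{A_\delta(t)}{\prod_j(t_j-t_j^{-1})}=\frac{A_\rho(t)}{\prod_j\psi_{1/2}(t_j)}=\prod_{i<j}\big(t_i+t_i^{-1}-t_j-t_j^{-1}\big).
\]
It follows that $G(t)\prod_j\theta_s(t_j)=(-1)^{\binom n2}\chi_\mu(t)$ at every contributing point. The set $Z_s^n$ is stable under the $2^nn!$ signed permutations, and $A_{\lambda+\rho}\chi_\mu$ is antisymmetric. Therefore,
\begin{align*}
P(s)&=\frac1{(2M)^n}\sum_{t\in Z_s^n}t^{-\nu-\rho}A_{\lambda+\rho}(t)\,\chi_\mu(t)\\
&=\sum_{\eta\in\Z^n}(-s)^{\eta_1+\dots+\eta_n}\big[t^{\nu+\rho+2M\eta}\big]\,A_{\lambda+\rho}(t)\,\chi_\mu(t).
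\end{align*}
By~\eqref{eq:KW}, the terms with $\eta_1+\dots+\eta_n$ even sum to $N_{\lambda\mu}^\nu$. The vector $\sigma\nu+\rho$ is obtained from $\nu+\rho$ by negating its first entry and then adding $2M$ to that entry. By antisymmetry and~\eqref{eq:KW}, the coefficients with $\eta_1+\dots+\eta_n$ odd sum to $-N_{\lambda\mu}^{\sigma\nu}$. They occur with the factor $-s$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCM00} L.~B\'egin, C.~Cummins and P.~Mathieu, Generating-function method for fusion rules, \emph{J. Math. Phys.} 41 (2000), 7640--7674.

\bibitem{BMW92} L.~B\'egin, P.~Mathieu and M.~A. Walton, $\widehat{su}(3)_k$ fusion coefficients, \emph{Modern Phys. Lett. A} 7 (1992), 3255--3265.

\bibitem{BK00} A.~Berenstein and A.~N. Kirillov, Domino tableaux, Sch\"utzenberger involution, and the symmetric group action, \emph{Discrete Math.} 225 (2000), 15--24.

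\bibitem{BKPT16} A.~S. Buch, A.~Kresch, K.~Purbhoo and H.~Tamvakis, The puzzle conjecture for the cohomology of two-step flag manifolds, \emph{J. Algebraic Combin.} 44 (2016), 973--1007.

\bibitem{BKT03} A.~S. Buch, A.~Kresch and H.~Tamvakis, Gromov--Witten invariants on Grassmannians, \emph{J. Amer. Math. Soc.} 16 (2003), 901--915.

\bibitem{CL95} C.~Carr\'e and B.~Leclerc, Splitting the square of a Schur function into its symmetric and antisymmetric parts, \emph{J. Algebraic Combin.} 4 (1995), 201--231.

\bibitem{DMS97} P.~Di Francesco, P.~Mathieu and D.~S\'en\'echal, \emph{Conformal Field Theory}, Springer, 1997.

\bibitem{Dob26} A.~Dobner, A concise proof of cylindric Schur positivity, arXiv:2605.20540, 2026.

\bibitem{Gre74} C.~Greene, An extension of Schensted's theorem, \emph{Adv. Math.} 14 (1974), 254--265.

\bibitem{HKOTY99} G.~Hatayama, A.~Kuniba, M.~Okado, T.~Takagi and Y.~Yamada, Remarks on fermionic formula, \emph{Contemp. Math.} 248 (1999), 243--291.

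\bibitem{Jos03} A.~Joseph, A decomposition theorem for Demazure crystals, \emph{J. Algebra} 265 (2003), 562--578.

\bibitem{Kac90} V.~G. Kac, \emph{Infinite Dimensional Lie Algebras}, third edition, Cambridge University Press, 1990.

\bibitem{Kas93} M.~Kashiwara, The crystal base and Littelmann's refined Demazure character formula, \emph{Duke Math. J.} 71 (1993), 839--858.

\bibitem{KN94} M.~Kashiwara and T.~Nakashima, Crystal graphs for representations of the $q$-analogue of classical Lie algebras, \emph{J. Algebra} 165 (1994), 295--345.

\bibitem{KMSW93} A.~N. Kirillov, P.~Mathieu, D.~S\'en\'echal and M.~A. Walton, Can fusion coefficients be calculated from the depth rule?, \emph{Nuclear Phys. B} 391 (1993), 651--674.

\bibitem{LLM02} V.~Lakshmibai, P.~Littelmann and P.~Magyar, Standard monomial theory for Bott--Samelson varieties, \emph{Compositio Math.} 130 (2002), 293--318.

\bibitem{Lec02} C.~Lecouvey, Schensted-type correspondence, plactic monoid, and jeu de taquin for type $C_n$, \emph{J. Algebra} 247 (2002), 295--331.

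\bibitem{vL98} M.~A.~A. van Leeuwen, An analogue of jeu de taquin for Littelmann's crystal paths, \emph{S\'em. Lothar. Combin.} 41 (1998), B41b.

\bibitem{vL00} M.~A.~A. van Leeuwen, Some bijective correspondences involving domino tableaux, \emph{Electron. J. Combin.} 7 (2000), R35.

\bibitem{Lit94} P.~Littelmann, A Littlewood--Richardson rule for symmetrizable Kac--Moody algebras, \emph{Invent. Math.} 116 (1994), 329--346.

\bibitem{RS82} V.~Rittenberg and M.~Scheunert, A remarkable connection between the representations of the Lie superalgebras $osp(1,2n)$ and the Lie algebras $o(2n+1)$, \emph{Comm. Math. Phys.} 83 (1982), 1--9.

\bibitem{Tel95} C.~Teleman, Lie algebra cohomology and the fusion rules, \emph{Comm. Math. Phys.} 173 (1995), 265--311.

\bibitem{UW16} A.~Urichuk and M.~A. Walton, Adjoint affine fusion and tadpoles, \emph{J. Math. Phys.} 57 (2016), 061702.

\bibitem{Wal90} M.~A. Walton, Fusion rules in Wess--Zumino--Witten models, \emph{Nuclear Phys. B} 340 (1990), 777--790.

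\end{thebibliography}

\end{document}
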